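\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Flip Diameter of Odd Matchings Is $\Theta(n\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $P$ of $n$ points in general position in the plane, with $n$ odd, an \emph{odd matching} is a set of $(n-1)/2$ pairwise disjoint segments with endpoints in $P$. A \emph{flip} replaces one of these segments by another. We prove that any two odd matchings of $P$ are connected by $O(n\log n)$ flips, and that $\Omega(n\log n)$ flips are sometimes necessary. This determines the order of the worst-case diameter of the flip graph introduced by Aichholzer, Br\"otzner, Perz and Schnider~\cite{Odd}, which was only known to lie between linear and quadratic. The upper bound adapts the gluing technique of Aloupis et al.~\cite{ABLS}. The lower bound uses the signature of closed braids, and it also holds for flips of perfect matchings.
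\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three of them collinear. A graph drawn on $P$ with straight segments is \emph{plane} if its edges meet only at common endpoints. In this paper, a \emph{matching} is a set of pairwise disjoint segments with endpoints in $P$. It is \emph{perfect} if it covers every point. It is \emph{odd} if it covers every point but one, which we call its \emph{hole}.

In a reconfiguration problem we are given two plane graphs of the same kind, and we ask whether a prescribed operation can turn one into the other, and in how many steps. For perfect matchings, the smallest possible operation exchanges two segments. Hernando et al.~\cite{HHN} showed that $n/2-1$ such exchanges suffice for points in convex position. For arbitrary point sets, minimizing their number is NP-hard~\cite{BMPT}. Houle et al.~\cite{HHNR} proved that any two perfect matchings are connected if a step may switch a non-crossing alternating cycle of any length.

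Two matchings are \emph{compatible} if their union is plane. Aichholzer et al.~\cite{Compatible} connected any two perfect matchings by $O(\log n)$ compatible steps, by recursively removing all crossings with a line. Aloupis, Barba, Langerman and Souvaine~\cite{ABLS} proved that compatible steps also connect the matchings between red and blue points, and a tight linear bound followed in~\cite{Linear}. To remove crossings with a cut, they \emph{glue} the segments to the boundary of a polygon so that their endpoints become reflex vertices. These vertices are then matched anew in a convex partition of the polygon.

Odd matchings admit an even smaller operation. A \emph{flip} joins the hole $h$ to a point $u$, the \emph{pivot}, and deletes the segment $uv$ that covered $u$, provided that the result is a matching. The new hole is $v$. The \emph{flip graph} $G_P$ has a node for each odd matching of $P$ and an edge for each flip. Aichholzer, Br\"otzner, Perz and Schnider~\cite{Odd} proved that $G_P$ is connected and has diameter $O(n^2)$. Later work addressed the complexity of finding short flip sequences, the analogous problem in abstract graphs, and long cycles in $G_P$~\cite{OddSettings,Hamilton,Dorfer}. The order of the diameter has remained open. To our knowledge, the quadratic bound has not been improved, and no superlinear lower bound was known, either for odd or for perfect matchings.

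We show that the largest diameter of $G_P$ over all sets of $n$ points is $\Theta(n\log n)$. For the upper bound we follow the plan of~\cite{ABLS}: we define a canonical form by recursive cuts, and we clear each cut by gluing. The new difficulty is that a matching can only change at its hole. We show that the convex partition obtained from gluing provides both a new matching and a route of linear length along which the hole can install it. For the lower bound we regard a flip sequence as a braid, and we use a potential that changes by a constant with each flip.

\section{Sorted matchings}\label{sec:sorted}

After a rotation, no two points of $P$ have the same $x$-coordinate or the same $y$-coordinate. Let $n=2m+1$ and let $p_1,\dots,p_n$ be the points from left to right. An odd matching is \emph{sorted} if all of its segments have the form $p_ip_{i+1}$. A sorted matching is determined by its hole, which has an odd index, and one flip moves this hole by two positions. Hence any two sorted matchings are at distance at most $m$.

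A vertical line $\ell$ that avoids $P$ has an odd number of points on exactly one side, its \emph{odd side}. The upper bound rests on the next lemma, which we prove in Section~\ref{sec:tour}.

\begin{lemma}\label{lem:cut}
Let $M$ be an odd matching of $P$ whose hole lies on the odd side of a vertical line $\ell$. At most $3n$ flips transform $M$ into an odd matching with no segment crossing $\ell$.
\end{lemma}

\begin{theorem}\label{thm:upper}
For every set $P$ of $n$ points in general position, $n$ odd, the diameter of $G_P$ is $O(n\log n)$.
\end{theorem}
\begin{proof}
Let $f(m)$ be the largest number of flips needed to turn an odd matching with $m$ segments into a sorted one. Clearly $f(1)\le 1$. For $m\ge2$, let $k=2\lfloor m/2\rfloor+1$, $P_1=\{p_1,\dots,p_k\}$ and $P_2=\{p_k,\dots,p_n\}$. Both sets have odd size. Assume that the hole lies in $P_1$; the other case is symmetric.

Apply Lemma~\ref{lem:cut} to a line between $p_k$ and $p_{k+1}$. The segments to its left now form an odd matching of $P_1$. Sort it recursively, and move its hole to $p_k$ with at most $m$ more flips. The segments to the right of the line form an odd matching of $P_2$ with hole $p_k$, which we also sort recursively. During each recursive call, a vertical line separates the points involved from all the other segments, so every flip is valid in $P$. Thus
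\[
f(m)\le f(\lfloor m/2\rfloor)+f(\lceil m/2\rceil)+3(2m+1)+m ,
\]
and $f(m)=O(m\log m)$. The diameter is at most $2f(m)+m$.
\end{proof}

Let $M_x$ be the sorted matching whose hole is the rightmost point. Define $M_y$ in the same way from the bottom-to-top order, so that its hole is the topmost point. In Section~\ref{sec:braids} we show that these two canonical forms can be far apart.

\begin{theorem}\label{thm:lower}
For every odd $n>27$ there is a set $P$ of $n$ points in general position for which $M_x$ and $M_y$ are at distance $\Omega(n\log n)$ in $G_P$.
\end{theorem}

\begin{corollary}
The maximum diameter of $G_P$ over all sets of $n$ points in general position, $n$ odd, is $\Theta(n\log n)$.
\end{corollary}

The same argument applies to perfect matchings. Two compatible perfect matchings differ by a \emph{$j$-switch} if their symmetric difference is a single cycle with $j$ segments from each. Every exchange of two segments is a $2$-switch, because each new segment shares an endpoint with both old ones.

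\begin{theorem}\label{thm:perfect}
For every even $n>27$ there are two perfect matchings of a set of $n$ points in general position such that every sequence of switches between them replaces $\Omega(n\log n)$ segments in total. In particular, every sequence of two-segment exchanges between them has length $\Omega(n\log n)$.
\end{theorem}

The first statement is tight, since each of the $O(\log n)$ compatible steps of~\cite{Compatible} splits into switches of disjoint cycles.

\section{Glued segments and basic tools}\label{sec:tools}

Fix an odd matching $M$ and a vertical line $\ell$ that avoids $P$. Let $Q\ne\emptyset$ be the set of points of $P$ on one side of $\ell$. In this section we construct a plane graph on $Q$ that does not cross $M$.

\subsection{Gluing the segments to the cut}

Let $R$ be an axis-parallel rectangle that has one side on $\ell$ and contains $Q$ in its interior. Let $X$ consist of the boundary $\partial R$ and the parts of the segments of $M$ that lie in $R$. The segments that cross $\ell$ are attached to $\partial R$. Call the other segments in $X$ \emph{loose}. We attach them by an uncolored version of the gluing procedure of~\cite{ABLS}.

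Take the loose segment with the leftmost endpoint. Choose a point in its interior that lies to the left of all other loose segments and has a $y$-coordinate different from those of $P$. From this point draw a horizontal segment to the left until it meets $X$, and add it to $X$. It ends in the component of $\partial R$, so there is now one loose segment fewer, and no cycle has been created. When no loose segment remains, $X$ has a single bounded face, which is an open disk. The reflex vertices of this face are exactly the matched points of $Q$.

Next, for each matched point of $Q$ in turn, prolong its segment beyond that point until it meets $X$, and add the prolongation to $X$. By general position, a prolongation contains no other point of $P$. Finally, if the hole belongs to $Q$, add the horizontal chord through it in the face that contains it. No reflex angle remains, so the bounded faces are convex. We call them \emph{cells}.

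\begin{observation}\label{obs:tree}
Each point of $Q$ lies on the boundary of exactly two cells. The graph whose nodes are the cells and whose edges are the points of $Q$ is a tree.
\end{observation}
\begin{proof}
We start with one face. Each prolongation or chord cuts a disk into two disks, with its point on the boundary of both. This splits a node in two, distributes the old edges of that node, and joins the two parts by a new edge. Such an operation turns a tree into a tree.
\end{proof}

\subsection{A new matching inside the cells}

Choose a leaf of this tree, and let $r$ be the only point of $Q$ on its boundary. For $x\in Q$, let $c(x)$ be the cell at $x$ that is farther from the chosen leaf. The \emph{children} of $x$ are the other points of $Q$ on $\partial c(x)$. This makes $Q$ a tree with root $r$.

Call $x$ \emph{odd} or \emph{even} according to the size of its subtree, counting $x$ itself. Let $S(x)$ be the set of odd points among $x$ and its children. The subtree of $x$ has one point more than those of its children together, so $|S(x)|$ is odd. We regard $S(x)$ as a convex polygon, which has no edges if $|S(x)|=1$. For a point $y\in Q$ on $\partial c(x)$, let $a_x(y)$ be the first point of $S(x)$ met by walking clockwise from $y$ along $\partial c(x)$. In particular, $a_x(y)=y$ if $y$ is odd.

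Let $H(x)$ consist of the edges of the polygon $S(x)$ and the segments $y\,a_x(y)$ for all even points $y$ on $\partial c(x)$. Let $N(x)\subseteq H(x)$ consist of the unique set of disjoint polygon edges that covers $S(x)\setminus\{a_x(x)\}$, together with $x\,a_x(x)$ if $x$ is even. Put $H_Q=\bigcup_x H(x)$ and $N_Q=\bigcup_x N(x)$. The existence of a matching like $N_Q$ is known~\cite{Abellanas,Compatible}; what we need is the larger graph $H_Q$ around it.

\begin{lemma}\label{lem:plane}
The graph $M\cup H_Q$ is plane. The matching $N_Q$ covers $Q$ if $|Q|$ is even, and $Q\setminus\{r\}$ if $|Q|$ is odd.
\end{lemma}
\begin{proof}
The points of $Q$ on $\partial c(x)$ are in convex position. The graph $H(x)$ is a convex polygon on some of them, with one fan in each gap between consecutive vertices, so it is plane. Every side of a cell is axis-parallel or lies on the line of a segment of $M$. Hence an edge of $H(x)$ either is a segment of $M$ or has its interior in the open cell $c(x)$. This proves the first claim.

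An even point $y$ is covered once by $N(y)$ and by no other set $N(x)$. An odd point $y$ is not covered by $N(y)$, and it is covered once by $N(x)$ if it has a parent $x$. The root has the parity of $|Q|$.
\end{proof}

\subsection{Switching paths and cycles}

As in~\cite{Odd,OddSettings}, an alternating path that starts at the hole and ends with a matching segment can be switched with one flip for each of its matching segments. A cycle takes one flip more.

\begin{observation}\label{obs:cycle}
Suppose that a plane graph contains an odd matching with hole $h$, an alternating cycle $C$ of length $2j$, and an edge from $h$ to $C$. Then $j+1$ flips switch $C$ and change nothing else.
\end{observation}
\begin{proof}
Let $C=v_1v_2\dots v_{2j}$, where $v_1$ is adjacent to $h$ and $v_1v_2$ is in the matching. Flip with the pivots $v_1,v_3,\dots,v_{2j-1},v_1$, in this order.
\end{proof}

\section{Clearing a cut}\label{sec:tour}

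In this section we prove Lemma~\ref{lem:cut}. Let $Q$ be the set of points on the odd side of $\ell$. We first describe a closed flip sequence that starts from $N_Q$.

\subsubsection*{Procedure \textsc{Tour}$(x)$}

The procedure is called when the hole is $a_x(x)$, the polygon edges of $N(x)$ are present, and $N(y)$ is present for every proper descendant $y$ of $x$. It ends with the matching with which it started.

Let $s_0=a_x(x),s_1,\dots,s_{k-1}$ be the vertices of $S(x)$ in cyclic order. If $k\ge3$ and the hole is $s_i$, the flip with pivot $s_{i+1}$ moves the hole to $s_{i+2}$, with indices modulo $k$. We perform $k$ such flips, or none if $k=1$. Since $k$ is odd, the hole visits every vertex of $S(x)$ and the initial matching is restored. When the hole is at a vertex $s$ of $S(x)$ for the first time, we make the following excursions.
\begin{itemize}
\item If $s$ is a child of $x$, call \textsc{Tour}$(s)$. Here $a_s(s)=s$ because $s$ is odd.
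\item For each even child $y$ of $x$ with $a_x(y)=s$, flip with pivot $y$, which moves the hole to $a_y(y)$. Call \textsc{Tour}$(y)$. Then flip with pivot $y$ again, which returns the hole to $s$.
\end{itemize}

\subsection{Analysis of TOUR}

\begin{lemma}\label{lem:tour}
\textsc{Tour}$(r)$ is a sequence of at most $2|Q|$ flips from $N_Q$ to $N_Q$. It uses only edges of $H_Q$, and it deletes every segment of $N_Q$ at least once.
\end{lemma}
\begin{proof}
By induction, every excursion restores the matching, so the conditions for each call are met. The procedure is called once for each point of $Q$. An odd point lies in at most two sets $S(x)$, and an even point accounts for two flips. This gives the bound. Every polygon edge of $N(x)$ is deleted, since its endpoints become the hole. The segment $y\,a_y(y)$ of an even point $y$ is deleted just before the call \textsc{Tour}$(y)$.
\end{proof}

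\subsection{Following TOUR from the given matching}

We run the tour as if $N_Q$ were already in place, and we switch an alternating cycle whenever the tour reaches it. Switching cycles with a passing hole is also the operation behind the linear bound for abstract graphs in~\cite{OddSettings}.

\medskip
\noindent\textsc{Lemma}~\ref{lem:cut}. \emph{Let $M$ be an odd matching of $P$ whose hole lies on the odd side of a vertical line $\ell$. At most $3n$ flips transform $M$ into an odd matching with no segment crossing $\ell$.}

\begin{proof}
We may assume that $Q'=P\setminus Q$ is not empty. Apply the construction of Section~\ref{sec:tools} on both sides of $\ell$. By Lemma~\ref{lem:plane}, $N=N_Q\cup N_{Q'}$ is an odd matching with hole $r$, and $M\cup H_Q\cup N_{Q'}$ is plane. We use only edges of this graph, so all our flips are valid.

The symmetric difference $M\triangle N$ consists of disjoint alternating cycles and a path, possibly empty, from the hole of $M$ to $r$. First switch this path. Now follow \textsc{Tour}$(r)$, and let $W$ be the matching that the tour would have reached if it had started from $N$. Call a cycle of $M\triangle N$ \emph{untouched} if none of its vertices has been a pivot of the tour. All the segments of $N$ on an untouched cycle belong to $W$. We maintain the invariant that the actual matching is obtained from $W$ by switching all untouched cycles. This holds at the start.

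Suppose that the next flip of the tour joins the hole $h$ to the pivot $u$. If $u$ lies on an untouched cycle, we first switch that cycle by Observation~\ref{obs:cycle}, using the edge $hu$. In either case $u$ now has the same partner in the actual matching as in $W$. We perform the flip, and the invariant is preserved.

At the end, $W=N$. By Lemma~\ref{lem:tour}, every segment of $N_Q$ has had a pivot as an endpoint, so no untouched cycle has a vertex in $Q$. Hence no segment of the final matching crosses $\ell$. The tour takes at most $2n$ flips. The path and the cycles take at most two flips for each segment of $M$, so fewer than $n$ in total.
\end{proof}

\section{Braided matchings}\label{sec:braids}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:perfect}. Our point sets are defined by digit reversal, like those used by Ackerman et al.~\cite{Rect} for flips of rectangulations. Our potential is built from the signature quasimorphism of Gambaudo and Ghys~\cite{GG}. The use of signatures to bound a number of local moves goes back to Murasugi~\cite{Mur65}.

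We refer to~\cite{KT} for the basic facts on the braid group $B_n$. We view a braid as a movement of $n$ distinct points in the plane that starts and ends with the same set of points on the $x$-axis. Products are read from left to right. The generator $\sigma_i$ exchanges the $i$-th and $(i+1)$-st points clockwise, and we count this crossing as positive. We write $e(\beta)$ for the exponent sum of $\beta$ and $\widehat\beta$ for its closure. A braid is \emph{pure} if every point returns to its own position. The \emph{$k$-cable} of a braid replaces every strand by $k$ parallel strands. Throughout, the number of strands is odd.

For two linear orders $o,o'$ of an $n$-element set, let $[o,o']$ be the \emph{permutation braid} from $o$ to $o'$. It is the unique positive braid in which two strands cross once if $o$ and $o'$ disagree on them, and do not cross otherwise. If no pair changes its order twice along $o,o',o''$, then $[o,o'][o',o'']=[o,o'']$. Let $-o$ be the reverse of $o$. The braid $[o,-o]$ is the \emph{half twist}, and conjugation by it takes $[o,o']$ to $[-o,-o']$.

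For a divisor $k$ of $n$, let $D_k\in B_n$ consist of a half twist on each of $n/k$ consecutive blocks of $k$ strands. If $k$ divides $k'$, the facts above show that $D_k$ and $D_{k'}$ commute, and that $D_{k'}D_k^{-1}$ is the $k$-cable of $D_{k'/k}\in B_{n/k}$.

\subsection{A potential on braids}

Assign a real label to each strand at the start of a braid $\beta$. Whenever a strand with label $v$ passes under a strand with label $u$, replace $v$ by its reflection $2u-v$. The linear map $\rho(\beta)$ from the initial to the final labels is the unreduced Burau representation at $-1$. Let $\rk(\beta)$ be the rank of $\rho(\beta)-I$. This number is at most $n$, it is invariant under conjugation, and $\rk(\sigma_i^{\pm1})=1$.

Let $\sig(L)$ be the signature of an oriented link $L$, normalized so that the positive Hopf link has signature $-1$. Let $\lk(L)$ be the sum of the linking numbers over all unordered pairs of components. We use three known facts.
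\begin{itemize}
\item[(S1)] Adding a split unknot does not change the signature, and an oriented band move changes it by at most~$1$~\cite{Mur65}.
\item[(S2)] The sum $\sig(L)+\lk(L)$ does not depend on the orientations of the components~\cite{Mur70}.
\item[(S3)] For odd $n$ and $\alpha,\beta\in B_n$, we have $|\sig(\widehat{\alpha\beta})-\sig(\widehat\alpha)-\sig(\widehat\beta)|\le\rk(\beta)$.
\end{itemize}
Fact (S3) follows from Theorem~A of~\cite{GG}. By that theorem the difference is, up to sign, the Meyer cocycle of the reduced Burau matrices $A,B$ of $\alpha,\beta$ at $-1$. This is the signature of a quadratic form on $\im(A^{-1}-I)\cap\im(B-I)$. The reduced representation is a subquotient of $\rho$, so this space has dimension at most $\rk(\beta)$.

Define
\[
\psi(\beta)=-2\sig(\widehat\beta)-e(\beta)
\qquad\text{and}\qquad
\varphi(\beta)=\lim_{k\to\infty}\frac{\psi(\beta^k)}{k}.
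\]

\begin{lemma}\label{lem:phi}
The function $\varphi$ is well defined, invariant under conjugation, and additive on commuting braids. For all $\alpha,\beta\in B_n$,
\[
|\varphi(\alpha\beta)-\varphi(\alpha)-\varphi(\beta)|\le4\rk(\beta).
\]
\end{lemma}
\begin{proof}
The function $\psi$ is invariant under conjugation, and (S3) gives
\begin{equation}\label{eq:defect}
|\psi(\alpha\beta)-\psi(\alpha)-\psi(\beta)|\le2\rk(\beta)\le2n .
\end{equation}
Hence the limit exists by Fekete's lemma, and $|\varphi(\beta)-\psi(\beta)|\le2\rk(\beta)$. If $\alpha$ and $\beta$ commute, additivity follows by applying~\eqref{eq:defect} to $\alpha^k$ and $\beta^k$. In general, $(\alpha\beta)^k$ is $\alpha^k$ times $k$ conjugates of $\beta$. Applying~\eqref{eq:defect} $k$ times and passing to the limit gives $|\varphi(\alpha\beta)-\varphi(\alpha)-\psi(\beta)|\le2\rk(\beta)$, and the claim follows.
\end{proof}

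Two moving points of a pure braid form a \emph{ribbon} if the segment between them never meets a third point. The \emph{twist} of the ribbon is the signed number of clockwise full turns made by this segment. It equals the linking number of the two strands.

\begin{lemma}\label{lem:ribbon}
Let $\eta$ be a pure braid with a ribbon of twist $w$, and let $\eta'$ be obtained by deleting the two strands of the ribbon. Then $\varphi(\eta)=\varphi(\eta')+2w$.
\end{lemma}
\begin{proof}
Let $L$ and $L'$ be the closures of $\eta^k$ and $(\eta')^k$. As these braids are pure, $\psi(\eta^k)=-2(\sig(L)+\lk(L))$, and similarly for $L'$. The moving segment sweeps an embedded annulus that is disjoint from $L'$. Let $L^*$ be obtained from $L$ by reversing one boundary component of the annulus, so that the two components form its oriented boundary. Their linking numbers with any component of $L'$ now cancel, and their linking number with each other is $-kw$. Thus $\lk(L^*)=\lk(L')-kw$.

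Cutting across the annulus is an oriented band move. It leaves $L'$ and the boundary of a disk disjoint from $L'$, so $|\sig(L^*)-\sig(L')|\le1$ by (S1). By (S2) we may compute $\psi(\eta^k)$ from $L^*$, and we get $|\psi(\eta^k)-\psi((\eta')^k)-2kw|\le2$. Divide by $k$ and take the limit.
\end{proof}

\begin{corollary}\label{cor:values}
We have $\varphi(\sigma_i)=1$ and $\varphi(D_k)=(n-n/k)/2$. For odd $k$, a pure braid and its $k$-cable have the same value of $\varphi$.
\end{corollary}
\begin{proof}
The braid $\sigma_i^2$ has a ribbon of twist $1$ whose deletion leaves a trivial braid. The braid $D_k^2$ rotates each block rigidly by a full turn. Pairing consecutive points in each block gives $(n-n/k)/2$ ribbons of twist $1$, whose deletion again leaves a trivial braid. Finally, $k$ parallel strands are reduced to one by deleting ribbons of twist $0$.
\end{proof}

\subsection{From flips to braids}

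Let $M$ and $M'$ be odd matchings of $P$. A \emph{motion} from $M$ to $M'$ moves the points continuously from $P$ back to the set $P$, keeping them distinct. The segments of $M$ follow their endpoints, remain straight, never meet a third point, and end as the segments of $M'$.

A \emph{swap} exchanges two points by moving them along the boundary of a topological disk that contains no other point. As a braid, a swap is conjugate to $\sigma_1$ or $\sigma_1^{-1}$. We say that a motion has \emph{cost} $k$ if its braid is a product of $k$ swaps, and the signed angles through which its segments turn have a sum of absolute value at most $k\pi$. Costs add when motions are concatenated.

\begin{observation}\label{obs:flip}
Every flip is realized by a motion of cost $1$.
\end{observation}
\begin{proof}
Suppose that the flip replaces $uv$ by $uh$. Let $u_1$ and $u_2$ be the points at distances $\varepsilon$ and $2\varepsilon$ from $u$ on the bisector of the convex angle $vuh$. Simultaneously move $v$ along the path $vu_1h$ and move $h$ along the path $hu_2v$. No other segment of the matching meets $uv$ or $uh$. So for small $\varepsilon$ this is a swap, and the moving hole meets no fixed segment. The moving segment stays in the quadrilateral $uvu_1h$ while the hole travels outside it, and it turns by less than $\pi$.
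\end{proof}

Let $\beta_P$ be the permutation braid from the left-to-right order of $P$ to its bottom-to-top order.

\begin{lemma}\label{lem:motion}
If there is a motion of cost $k$ from $M_x$ to $M_y$, then $|\varphi(\beta_P)|\le6k+n$.
\end{lemma}
\begin{proof}
Start with the projection of $P$ onto the $x$-axis. Join the first point to the second, the third to the fourth, and so on. Define a braid $\eta$ in four stages.
\begin{enumerate}
\item Move the points vertically, with constant velocities, to $P$. The segments now form $M_x$.
\item Perform the given motion. The segments now form $M_y$.
\item Rotate the plane clockwise by $\pi/2$. The segments again join points that are consecutive from left to right, and the hole is rightmost.
\item Move the $i$-th point from the left, with constant velocity, to the $i$-th starting position, for all $i$.
\end{enumerate}
Stages 1 and 4 preserve the left-to-right order. In Stage~3, two points cross once, clockwise, if the two orders of $P$ disagree on them, and otherwise they do not cross. Hence $\eta$ is a product of $k$ conjugates of $\sigma_1^{\pm1}$ followed by $\beta_P$. By Lemma~\ref{lem:phi} and Corollary~\ref{cor:values}, $|\varphi(\eta)-\varphi(\beta_P)|\le5k$.

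During $\eta$, no segment meets a third point, and the set of segments returns to its initial position. Let $\theta$ be the sum of the signed clockwise angles through which the segments turn. A segment turns by at most $\pi/2$ in each of Stages 1, 3 and~4, so $|\theta|\le(k+n)\pi$. Choose $g\ge1$ such that $\eta^g$ is pure. The segments give $(n-1)/2$ ribbons of $\eta^g$, with total twist $g\theta/(2\pi)$, and deleting them leaves a single strand. By Lemma~\ref{lem:ribbon}, $\varphi(\eta)=\theta/\pi$. Thus $|\varphi(\eta)|\le k+n$.
\end{proof}

\subsection{A permutation with large potential}

Let $q\ge3$ be odd and let $n=q^d$. We consider orders of the strings $(a_1,\dots,a_d)\in\{0,\dots,q-1\}^d$. Let $o$ be the lexicographic order. For $0\le j\le d$, let $o_j$ be the lexicographic order according to the key
\[
(a_d,\dots,a_{j+1},-a_j,\dots,-a_1),
\]
and let $\beta_j=[o,o_j]$. We do not compute $\varphi(\beta_j)$. Instead we show that, up to a factor of small rank, $\beta_j$ is obtained from $\beta_{j-1}$ by adding half twists at its two ends.

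\begin{lemma}\label{lem:step}
For $1\le j\le d$, let $\Theta_j=D_nD_{q^{d-j+1}}^{-1}$. There is a braid $K_j$ such that
\[
\beta_j=\Theta_j^{-1}K_j\,\beta_{j-1}D_{q^j},
\qquad \rk(K_j)\le \frac nq,
\qquad |\varphi(K_j)|\le\frac{5n}{q}.
\]
\end{lemma}
\begin{proof}
Split a string into $a=(a_1,\dots,a_{j-1})$, $c=a_j$ and $b=(a_{j+1},\dots,a_d)$. There are $s=q^{j-1}$ values of $a$ and $t=q^{d-j}$ values of $b$, so $st=n/q$. Let $A,B$ be the orders of these values used by $o$, and let $A',B'$ be those used by both $o_{j-1}$ and $o_j$. Listing the most significant key first, we have
\[
o=(A,c,B),\qquad o_{j-1}=(B',c,A'),\qquad o_j=(B',-c,A').
\]

\emph{The identity.} Consider the braids
\[
U=[(A,c,B),(A,B',c)],\qquad
T=[(A,B',c),(B',A,c)],\qquad
F=[(B',A,c),(B',c,A')].
\]
Two strings can cross in $U$ only if they agree in $a$ and differ in $b$. They can cross in $T$ only if they differ in both $a$ and $b$, and in $F$ only if they differ in $a$ and agree in $b$. In $D_q=[(B',A,c),(B',A,-c)]$, only strings that agree in both $a$ and $b$ cross. Moreover, the relabeling $c\mapsto q-1-c$ shows that $[(B',A,-c),o_j]=F$. Therefore
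\[
\beta_{j-1}=UTF
\qquad\text{and}\qquad
\beta_j=UTD_qF .
\]
The braid $U$ consists of $s$ identical braids on blocks of $qt$ strands. Since $\Theta_j=D_nD_{qt}^{-1}$ is a $qt$-cable, it commutes with $U$. The braid $F$ consists of $t$ copies of $[(A,c),(c,A')]$ on blocks of $sq$ strands. Replacing every digit $a_i$ by $q-1-a_i$ reverses both $(A,c)$ and $(c,A')$, so $F$ commutes with $D_{sq}$. Put $\Lambda=D_{sq}D_q^{-1}$ and $\kappa=\Theta_jT\Lambda^{-1}T^{-1}$. Then
\[
\Theta_j\beta_j
=U\Theta_jT\Lambda^{-1}D_{sq}F
=U\kappa\,TFD_{sq}
=(U\kappa U^{-1})\,\beta_{j-1}D_{sq}.
\]
We take $K_j=U\kappa U^{-1}$. It remains to bound $\varphi(\kappa)$ and $\rk(\kappa)$.

\emph{The potential of $\kappa$.} The braid $\kappa$ is the $q$-cable of
\[
\kappa_0=(D_{st}D_t^{-1})\cdot T_0\cdot D_s^{-1}\cdot T_0^{-1}\in B_{st},
\qquad\text{where } T_0=[(A,B'),(B',A)].
\]
Name its strands, in their initial order, by the lexicographically ordered pairs $(\lambda,\mu)$ with $0\le\lambda<s$ and $0\le\mu<t$. The first and third factors reverse the first coordinate of a position, while $T_0$ and $T_0^{-1}$ change which coordinate is more significant. Hence $\kappa_0$ is pure.

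For two strands $(\lambda,\mu)$ and $(\lambda',\mu')$, let $\delta=(\lambda-\lambda')(\mu-\mu')$. They cross positively in the first factor if $\lambda\ne\lambda'$, and in the second if $\delta>0$. They cross negatively in the third factor if $\mu=\mu'$, and in the fourth if $\delta<0$. So their linking number is $1$ if $\delta>0$ and $0$ otherwise.

By Corollary~\ref{cor:values}, $\varphi(\kappa)=\varphi(\kappa_0)$. Also, $\varphi(D_{st}D_t^{-1})=(s-1)/2$ and $\varphi(T_0D_s^{-1}T_0^{-1})=-(st-t)/2$. Lemma~\ref{lem:phi}, applied in $B_{st}$, gives $|\varphi(\kappa_0)|\le st/2+4st\le5n/q$.

\emph{The rank of $\kappa$.} The linking numbers of the strand $(\lambda,\mu)$ with the other strands of $\kappa_0$ sum to
\[
\lambda\mu+(s-1-\lambda)(t-1-\mu),
\]
which is even because $s$ and $t$ are odd. This sum is also the signed number of times that the strand passes under another strand. So each group of $q$ parallel strands of $\kappa$ passes under other groups an even number of times. At each such passage, all the labels of the group undergo the same $q$ reflections. An even number of reflections of the real line compose to a translation. Hence, for any initial labels, the difference between the final and the initial labels is constant on each of the $st$ groups. Thus $\rk(\kappa)\le st=n/q$.
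\end{proof}

\begin{lemma}\label{lem:large}
For $q=27$ and $n=27^d$, one of $|\varphi(\beta_0)|$ and $|\varphi(\beta_d)|$ is at least $dn/12-3n$.
\end{lemma}
\begin{proof}
Let $E=\prod_{j=1}^dD_{q^j}\Theta_j^{-1}$. All the braids $D_{q^i}$ commute, so Corollary~\ref{cor:values} gives
\[
\varphi(E)=\sum_{j=1}^d\left(\frac{n-q^{d-j}}2-\frac{q^{j-1}-1}2\right)\ge\frac{dn}2-n .
\]
By Lemma~\ref{lem:step}, $\beta_d$ is conjugate to the product of $\beta_0E$ with one conjugate of each of $K_1,\dots,K_d$. By Lemma~\ref{lem:phi}, each of these $d$ factors changes $\varphi$ by at most $9n/q=n/3$, and $\varphi(\beta_0E)\ge\varphi(\beta_0)+\varphi(E)-4n$. Therefore $\varphi(\beta_d)-\varphi(\beta_0)\ge dn/6-5n$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n_0=27^d$ be the largest power of $27$ smaller than $n$, so that $n_0\ge n/27$. Place $n_0$ points whose left-to-right and bottom-to-top orders give the braid of Lemma~\ref{lem:large}. Add $n-n_0$ further points, each above and to the right of all previous ones. Perturb the result to a set $P$ in general position with the same two orders. The added strands cross nothing, so by (S1) they do not affect $\varphi$. Hence $|\varphi(\beta_P)|\ge dn_0/12-3n_0$. By Lemma~\ref{lem:motion}, every motion from $M_x$ to $M_y$ has cost at least
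\begin{equation}\label{eq:cost}
\frac{dn_0}{72}-n=\Omega(n\log n).
\end{equation}
By Observation~\ref{obs:flip}, this is also a lower bound on the number of flips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $P$ be the set of $n+1$ points from the previous proof. Its rightmost point $z$ is also topmost, so $M_x$ and $M_y$ are perfect matchings of $P\setminus\{z\}$. Regard every perfect matching of this set as an odd matching of $P$ with hole $z$. By~\eqref{eq:cost}, it suffices to realize a $j$-switch from $M$ to $M'$ by a motion of cost $j+1\le2j$.

The plane graph $M\cup M'$ consists of one cycle $C$ and of isolated segments. Its unbounded face contains $z$ and is incident to every vertex of $C$. Move $z$ along a curve in this face to a point $z'$ in general position, so close to a vertex of $C$ that the segment joining them crosses nothing. By Observations~\ref{obs:cycle} and~\ref{obs:flip}, a motion of cost $j+1$ switches $C$ and leaves the hole at $z'$. Then move the hole back along the same curve. The two trips turn no segment, and they only conjugate the $j+1$ swaps.
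\end{proof}

\section{Remarks}

In~\cite{ABLS}, gluing serves to show that a suitable compatible matching exists. Sections~\ref{sec:tools} and~\ref{sec:tour} draw more from the same convex partition: its dual tree lets a single unmatched point reach every segment, at constant amortized cost and without crossing the old matching. This may help to turn other compatible transformations into sequences of local moves.

The constants in our two bounds are far apart, and we have not tried to optimize them. Lemma~\ref{lem:motion} bounds the diameter of $G_P$ from below for every point set, in terms of its two coordinate orders alone, but we do not know the order of the diameter for a random point set. It would also be interesting to find a proof of Theorem~\ref{thm:lower} that does not pass through link invariants.

\end{document}
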